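\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rk}{\mathrm{rank}\,}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\Sha}{\mathrm{Sha}}
\title{Non-abelian Euler Characteristics and Special Values of L-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

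\begin{abstract}
We attach an Euler characteristic to certain sheaves of $p$-complete spaces on the spectrum of a ring of $S$-integers. It is the homotopy cardinality of the space of sections. For the \'etale homotopy type of the classifying stack of a reductive group scheme, we prove that it is the $p$-part of a special value of the L-function of the group. We also prove that it is the $p$-part of the Euler characteristic of the groupoid of torsors, component by component when $p$ is odd. As an application, the Smith--Minkowski--Siegel mass formula becomes an equality, powers of $2$ included, between a count of torsors and a count of \'etale homotopy sections.
\end{abstract}

\section{Introduction}

Let $K$ be a number field of degree $n$. Fix a finite set $S$ of places that contains the archimedean places and at least one finite place, and put $U=Spec(O_{K,S})$. The order of a finite set $A$ is written $[A]$. For $x\in\Q^*$ we put $x_{(p)}=p^{\mathrm{ord}_p x}$.

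Let $\G$ be a reductive group scheme over $U$ with connected fibres, with generic fibre $G$ of absolute rank $\ell$. The basic invariants of degree $d$ of the Weyl group give an Artin representation $V_d$ with rational coefficients. Gross \cite{Gr} calls $M=\bigoplus_d V_d(1-d)$ the motive of $G$. Its special value is
\[ L_S(M)=\prod_{d\geq 1}L_S(V_d,1-d). \]
There are finitely many $\G$-torsors $E$ over $U$ up to isomorphism. Each group $\Aut(E)$ is $S$-arithmetic, so it has a virtual Euler characteristic $\chi(\Aut E)\in\Q$.

Lichtenbaum's principle says that a special value should be the Euler characteristic of a sheaf. When $G$ is a torus, Tran \cite{Tr} proves this for $L_S(M)$ and its leading term. Our purpose is to carry the principle over to non-commutative groups. This is done in two steps.
\begin{enumerate}
\item Let $p$ be invertible on $U$. For a sheaf $\F$ of simply connected $p$-complete spaces on $U$, let $\Gamma_m(U,\F)$ be the space of sections of the $m$-th Postnikov truncation. There is a variant $\Gamma_m(\Ub,\F)$ with conditions at the real places, which matters only for $p=2$. For a class of sheaves that we call critical, these spaces have finite homotopy groups. Their homotopy cardinality
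\[ \#Y=\sum_{y\in\pi_0Y}\ \prod_{i\geq1}[\pi_i(Y,y)]^{(-1)^i} \]
does not depend on $m$ for large $m$, and we take it as the Euler characteristic of $\F$. It equals $1$ if all homotopy sheaves of $\F$ are finite.

\item We apply this to the fibrewise $p$-completed \'etale homotopy type $B_p\G$ of the stack $B\G$. Every torsor defines a point of $\Gamma_m(U,B_p\G)$.
\end{enumerate}

\begin{thm}\label{main}
For every $K$ and $\G$ as above, $\sum_E\chi(\Aut E)=L_S(M)$. Suppose that $G\neq1$ and that $p$ is invertible on $U$.
\begin{enumerate}
\item All the spaces $\Gamma_m(U,B_p\G)$ have finite homotopy sets and groups if and only if $L_S(M)\neq0$.
\item Let $L_S(M)\neq0$, let $p$ be odd and let $m$ be large. Then $\#\Gamma_m(U,B_p\G)=L_S(M)_{(p)}$. Every connected component $Y$ of this space contains a torsor, and
\[ \#Y=\Big(\sum_{E\in Y}\chi(\Aut E)\Big)_{(p)}. \]
\item Let $G(K\otimes\mathbb{R})$ be compact, let $p$ be arbitrary and let $m$ be large. Summing over the torsors that are trivial at the real places, we have
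\[ \#\Gamma_m(\Ub,B_p\G)=\Big(\sum_{E}\chi(\Aut E)\Big)_{(p)}=\big(2^{-n\ell}L_S(M)\big)_{(p)}. \]
\end{enumerate}
\end{thm}

Spaces of sections of this kind were introduced for $GL_N$ by Dwyer and Friedlander \cite{DF}. Harpaz and Schlank \cite{HS} use similar spaces to obstruct rational points. The comparison map from torsors to sections is an unstable form of the Quillen--Lichtenbaum map. It need not be an isomorphism on homology \cite{Dw}. Theorem \ref{main} says that it nevertheless preserves the $p$-parts of non-zero Euler characteristics.

For a torus, Tran deduces a formula of Ono's type. The corresponding application here concerns the mass $\mass(\G)=\sum_E1/[\Aut E]$, where $E$ runs over the torsors over $X=Spec(O_K)$ that are trivial at the real places. The space in the statement is defined in Section \ref{sec_mass}.

\begin{thm}\label{main_2}
Let $\G$ be a smooth affine group scheme over $X$ with connected fibres. Assume that $G\neq 1$ is semisimple and simply connected and that $G(K\otimes\mathbb{R})$ is compact. If $\G$ is parahoric at the primes above $p$, then for large $m$
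\[ \mass(\G)_{(p)}=\#\Gamma_m(\Xb[1/p],B_p\G). \]
If $\G$ is parahoric everywhere, then $\mass(\G)=\prod_p\#\Gamma_m(\Xb[1/p],B_p\G)$.
\end{thm}

This may be viewed as a number field counterpart of the description of $\mathrm{Bun}_G$ through the homotopy type of $BG$ by Gaitsgory and Lurie \cite{GL}. For other cohomological forms of Tamagawa number formulas, see Huber and Kings \cite{HK} and, for tori, A.~Morin \cite{Mo}.

The arithmetic input is known and deep. It consists of Gross's form \cite{Gr} of the theorems of Harder, Serre and Kottwitz, and of the main conjecture for totally real fields. The latter is due to Wiles \cite{Wi} for odd $p$. For $p=2$ it is a recent theorem of Kurihara, which we use in the form recorded by Chen \cite{Ch}. The first sentence of Theorem \ref{main} is a short consequence of Gross's formula. What we believe to be new is the comparison with the section spaces. We stop short of the central open problems of the subject: regulators appear only in weight one (Corollary \ref{leading}), and nothing is proved about Stark's conjecture for irrational characters or its equivariant refinements.

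Section 2 defines the section spaces, and Section 3 constructs $B_p\G$. The Euler characteristic is treated in Section 4. Section 5 contains the proofs of the two theorems and some examples. The facts we need about homotopy cardinality are collected in the appendix.

\section{The Section Spaces of Lisse $p$-adic Spaces}

\subsection{The Postnikov Tower}
Whenever $p$ appears, it is invertible on the base scheme. Lisse $\Z_p$-sheaves have finitely generated stalks and may have torsion. We view them as sheaves on the pro-\'etale site, where their cohomology is continuous \'etale cohomology \cite{BS}. For a complex $C$ of abelian groups, $\mathbf{K}(C,m)$ denotes the associated space with $\pi_i=H^{m-i}(C)$.

\begin{defn}
A lisse $p$-adic space on a scheme $Y$ is a simply connected sheaf of spaces $\F$ on the pro-\'etale site of $Y$ whose homotopy sheaves $\pi_i\F$ are lisse $\Z_p$-sheaves. We put $\Gamma_m(Y,\F)=\Gamma(Y,\tau_{\leq m}\F)$.
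\end{defn}

The space $\Gamma_1(Y,\F)$ is a point. Since $\F$ is simply connected, the map $\tau_{\leq m}\F\to\tau_{\leq m-1}\F$ is principal \cite[7.2.2]{Lu}. Taking sections gives, for $m\geq2$, a fibre sequence
\begin{equation}\label{tower}
\Gamma_m(Y,\F)\to\Gamma_{m-1}(Y,\F)\to \mathbf{K}(R\Gamma(Y,\pi_m\F),m+1).
\end{equation}

\subsection{The Real Places}
The cohomology of a lisse $\Z_p$-sheaf $T$ on $U$ is finitely generated and agrees with that of $\pi_1(U)$ \cite[II.2.9]{Mi}. Tate's Euler characteristic formula \cite[I.5.1]{Mi} gives
\begin{equation}\label{rank}
\sum_{i=0}^2(-1)^i\,\rk H^i(U,T)=\sum_{v|\infty}\rk H^0(K_v,T)-n\,\rk T.
\end{equation}
We call $T$ \emph{even} if $K$ is totally real and every complex conjugation acts trivially on $T$. In that case we use the cohomology of the Artin--Verdier compactification,
\[ R\Gamma(\Ub,T)=\mathrm{fibre}\Big(R\Gamma(U,T)\to\bigoplus_{v|\infty}\tau^{>0}R\Gamma(K_v,T)\Big). \]
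For odd $p$ it equals $R\Gamma(U,T)$. If its cohomology is finite, we put
\[ \chi(\Ub,T)=\prod_i[H^i(\Ub,T)]^{(-1)^i}. \]

\begin{lemma}\label{abelian}
Let $T$ be even.
\begin{enumerate}
\item $H^i(\Ub,T)=0$ for $i>2$.
\item If $T$ is finite, then $\chi(\Ub,T)=1$. Hence the finiteness of the cohomology and the value of $\chi(\Ub,T)$ depend only on $T\otimes\Q$.
\item If $T$ is torsion free with finite cohomology, then
\[ \chi(\Ub,T)=(2^{-n\,\rk T})_{(p)}\,\frac{[H^2(U,T)]}{[H^1(U,T)]}. \]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be finite. The map $H^i(U,T)\to\bigoplus_{v|\infty}H^i(K_v,T)$ is bijective for $i\geq3$. It is surjective for $i=2$ because $S$ contains a finite place \cite[I.4.10, I.4.16]{Mi}. This proves (1) for finite $T$, and the general case follows by passing to the limit. When the cohomology is finite, the long exact sequence now gives
\[ \chi(\Ub,T)=\frac{[H^0(U,T)][H^2(U,T)]}{[H^1(U,T)]}\prod_{v|\infty}\frac{[H^1(K_v,T)]}{[H^2(K_v,T)]}. \]
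For finite even $T$, the first factor is $1$ by Tate's formula and the others are Herbrand quotients of finite modules. Two even sheaves with the same rationalization are linked by maps with finite even kernels and cokernels, so (2) follows. For torsion free $T$ we have $H^1(K_v,T)=0$ and $H^2(K_v,T)=T/2T$, which gives (3).
\end{proof}

\begin{defn}
A lisse $p$-adic space $\F$ on $U$ is even if its homotopy sheaves are even. If $p=2$, we require in addition, for each real place $v$, an equivalence of $\F|_{K_v}$ with a $p$-complete space $\F_v$ carrying the trivial Galois action. For odd $p$ we put $\Gamma_m(\Ub,\F)=\Gamma_m(U,\F)$. For $p=2$ we put
\[ \Gamma_m(\Ub,\F)=\Gamma_m(U,\F)\times_{\prod_v\Gamma_m(K_v,\F)}\prod_{v|\infty}\tau_{\leq m}\F_v , \]
where $\tau_{\leq m}\F_v$ maps to $\Gamma_m(K_v,\F)=\mathrm{Map}(B\Z/2,\tau_{\leq m}\F_v)$ as the constant maps.
\end{defn}

All fibre products of spaces are homotopy fibre products. They commute with taking fibres, so \eqref{tower} also holds for $Y=\Ub$.

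\section{Classifying Spaces of Reductive Groups}

\subsection{Construction}
A space is $\pi$-\emph{finite} if it has finitely many components and finitely many non-zero homotopy groups, all finite. It is $p$-\emph{finite} if these groups are moreover $p$-groups. The following construction goes back to \cite{Fr} and \cite{DF}.

\begin{prop}\label{construction}
Let $\G$ be either a reductive group scheme with connected fibres over $Y=U$, or a smooth connected affine group over a finite field with spectrum $Y$. The maps from $B\G$ to locally constant sheaves on $Y$ with $p$-finite stalks are corepresented by a pro-object. Its limit $B_p\G$ is a lisse $p$-adic space, whose stalks are the $p$-completed \'etale homotopy types of the geometric fibres of $B\G$.
\end{prop}
\begin{proof}
Let $f:B\G\to Y$ be the structure map, and let $\mathcal{C}$ be the $\infty$-category of the sheaves in question. The functor $F\mapsto\Gamma(B\G,f^*F)$ on $\mathcal{C}$ preserves finite limits, so it is corepresented by a pro-object $(F_\alpha)$. We compute its stalk at a geometric point $y$.

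The sheaves $R^if_*\mathbb{F}_p$ are finite and locally constant, and they commute with base change. Indeed this holds for all the maps $\G^k\to Y$; over $U$ one sees it by fibring a split group over its flag variety. The fibres of $f$ are simply connected. By induction on the Postnikov tower, for every $p$-finite space $Z$ the sheaf $f_*Z$ lies in $\mathcal{C}$ and has stalk $\mathrm{Map}(B\G_y,Z)$.

For a finite Galois cover $g:Y'\to Y$, the universal property applied to $g_*Z$ gives
\[ \varinjlim_\alpha\Gamma(Y',\mathrm{Map}(F_\alpha,Z))=\Gamma(Y',f_*Z). \]
The universal cover of $Y$ has no higher cohomology with coefficients in $\mathbb{F}_p$ \cite[II.2.9]{Mi}. Therefore $\varinjlim_{Y'}\Gamma(Y',F)=F_y$ for all $F$ in $\mathcal{C}$. Passing to the limit over $Y'$, we obtain
\[ \varinjlim_\alpha\mathrm{Map}(F_{\alpha,y},Z)=\mathrm{Map}(B\G_y,Z). \]
Thus $(F_{\alpha,y})$ is the $p$-profinite completion of $B\G_y$. Its homotopy groups are $\pi_i(BH)\otimes\Z_p$, where $H$ is the complex group with the root datum of the reductive quotient of $\G_y$ \cite[\S8]{Fr}.

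The trivial torsor provides compatible base points, and we may replace the $F_\alpha$ by their simply connected covers. Since $\mathcal{C}$ is essentially countable, we may also assume that they form a tower. On the pro-\'etale site, inverse limits of towers of finite locally constant sheaves are exact \cite[\S3.1]{BS}. So the homotopy sheaves of the limit are the lisse sheaves $\varprojlim\pi_iF_\alpha$.
\end{proof}

\subsection{Main Properties}
Let $T_0$ be the maximal torus of a Borel subgroup of the quasi-split inner form of $G$, and let $W$ be the Weyl group. Let $R_+$ be the augmentation ideal of $R=\mathrm{Sym}(X^*(T_0)\otimes\Q)^W$. By definition $V_d$ is the part of degree $d$ of $R_+/R_+^2$. We have $\sum_d\dim V_d=\ell$.

\begin{lemma}\label{vanishing}
$L_S(M)\neq0$ if and only if $G$ has an anisotropic maximal torus over $K_v$ for every $v\in S$. If this holds and $G\neq1$, then $K$ is totally real and complex conjugations act on $V_d$ by $(-1)^d$.
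\end{lemma}
\begin{proof}
The order of $L_S(V_1,s)$ at $0$ is $\sum_{v\in S}\dim H^0(K_v,V_1)-\dim H^0(K,V_1)$ \cite[I.3.4]{Ta}. As $[S]\geq2$, it is zero exactly when the connected centre is anisotropic at every $v\in S$. For $d\geq2$, the functional equation shows that the order of $L_S(V_d,s)$ at $1-d$ is $\sum_{v|\infty}\dim H^0(K_v,V_d(d-1))$.

At a finite place, an anisotropic maximal torus exists if and only if the connected centre is anisotropic. At a complex place it exists only for $G=1$. At a real place, conjugation $c$ acts by $(-1)^d$ on every $V_d$ if and only if $-c$ acts trivially on $R$, that is, $-c\in W$. This says that $G$ is an inner form of the compact group, or equivalently that it has a compact maximal torus.
\end{proof}

\begin{prop}\label{properties}
Let $\G$ be reductive over $U$.
\begin{enumerate}
\item $\pi_{2d}(B_p\G)\otimes\Q\simeq V_d\otimes\Q_p(d)$. The odd homotopy sheaves are finite, and $\pi_3=0$.
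\item Let $G\neq1$. If $p$ is odd and $L_S(M)\neq0$, or if $p=2$ and $G(K\otimes\mathbb{R})$ is compact, then $B_p\G$ is even.
\end{enumerate}
Over a finite field, (1) holds with the representations $V_d$ of the reductive quotient.
\end{prop}
\begin{proof}
By Borel's theorem, the geometric cohomology of $BG$ with coefficients in $\Q_p$ is the polynomial ring $\bigoplus_dR_d\otimes\Q_p(-d)$, with $R_d$ in degree $2d$. The rational homotopy is dual to the indecomposables, and $V_d$ is self-dual. Together with $\pi_2(G(\C))=0$, this gives (1).

At a real place $v$, the restriction of $B_p\G$ is the completion of $BG(\C)$ with the action of complex conjugation \cite{Co}. If $L_S(M)\neq0$, this action is an inner twist of the one defined by the compact form. It is therefore trivial on homotopy groups. If $G(K_v)$ is compact, then $BG(K_v)\to BG(\C)$ is an equivariant equivalence from a space with trivial action. This is the extra structure required for $p=2$.
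\end{proof}

\section{Euler Characteristics of Critical Spaces}

\subsection{Construction}
\begin{defn}
An even lisse $p$-adic space $\F$ on $U$ is critical if every $\pi_i\F$ has finite cohomology and $\pi_i\F$ is finite for large $i$.
\end{defn}

\begin{thm}\label{euler}
Let $\F$ be critical and $m\geq2$. Then $\Gamma_m(\Ub,\F)$ is $\pi$-finite. Its set of components is a torsor under $H^2(\Ub,\pi_2\F)$, all components have the same cardinality, and
\[ \#\Gamma_m(\Ub,\F)=\prod_{i=2}^m\chi(\Ub,\pi_i\F)^{(-1)^i}. \]
This number is constant for large $m$, and its limit depends only on the sheaves $\pi_i\F\otimes\Q$.
\end{thm}
\begin{proof}
By Lemma \ref{abelian}(1), the last space in \eqref{tower} is connected. So every fibre of $\Gamma_m\to\Gamma_{m-1}$ is non-empty and is a torsor under $\mathbf{K}(R\Gamma(\Ub,\pi_m\F),m)$. The cohomology of $\pi_m\F$ lies in degrees at most $2\leq m$, so all of it appears in the homotopy of this fibre. Hence the fibre has cardinality $\chi(\Ub,\pi_m\F)^{(-1)^m}$.

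For $m=2$ the fibre is the whole space, and its components are permuted simply transitively by $H^2(\Ub,\pi_2\F)$. For $m\geq3$ the fibre is connected. Lemma \ref{card} and induction give the statements on components and the formula. The last assertion follows from Lemma \ref{abelian}(2).
\end{proof}

We call the limit the Euler characteristic of $\F$. It is $1$ when all the $\pi_i\F$ are finite.

\subsection{Local Computations}
Let $v\nmid p$ be a finite place with residue field $k_v$ of order $q$, inertia group $I_v$ and arithmetic Frobenius $\phi_v$. Put
\[ P_v=\prod_d\det(1-q^{d-1}\phi_v\mid V_d^{I_v}),\qquad Q_v=\prod_d\det(1-q^{d}\phi_v\mid V_d^{I_v}). \]
Thus $P_v^{-1}$ is the Euler factor of $L(M)$ at $v$.

\begin{prop}\label{local}
Let $m$ be large.
\begin{enumerate}
\item If $H$ is a smooth connected affine group over $k_v$, then $\#\Gamma_m(k_v,B_pH)=[H(k_v)]_{(p)}^{-1}$.
\item If $G$ is semisimple and simply connected, then $\Gamma_m(K_v,B_p\G)$ is connected and $\pi$-finite, with cardinality $(P_v/Q_v)_{(p)}$.
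\end{enumerate}
\end{prop}
\begin{proof}
Both fields have cohomological dimension at most $2$, so the proof of Theorem \ref{euler} applies to them. For a lisse sheaf $T$ over $k_v$ with $\det(1-\phi_v\mid T\otimes\Q)\neq0$, the cohomology is finite and
\[ \chi(k_v,T)=\det(1-\phi_v\mid T\otimes\Q)_{(p)}^{-1}. \]
By Steinberg's formula, $[H(k_v)]$ equals $\prod_d\det(1-q^d\phi_v\mid V_d(H))$ up to a sign and a power of $q$. Now (1) follows from Proposition \ref{properties}.

In (2) we have $\pi_2=\pi_3=0$, which gives connectedness. The Hochschild--Serre spectral sequence gives
\[ \chi(K_v,T)=\chi(k_v,T^{I_v})/\chi(k_v,H^1(I_v,T)). \]
For $T=\pi_{2d}$, the two sheaves on the right have rationalizations $V_d^{I_v}\otimes\Q_p(d)$ and $V_d^{I_v}\otimes\Q_p(d-1)$. Since $d\geq2$, neither has the eigenvalue $1$. This gives (2).
\end{proof}

\section{L-functions of Reductive Groups}

\subsection{The Euler Characteristic of the Groupoid of Torsors}
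Let $\G^{sc}$ be the simply connected cover of the derived group. Let $\Ab=[Z(\G^{sc})\to Z(\G)]$ be the complex of centres, in degrees $-1$ and $0$. It does not change under inner twisting, and its Picard stack is $[\G/\G^{sc}]$. For any $U$-scheme $Y$ we get maps $\ab:H^i(Y,\G)\to H^i(Y,\Ab)$ to flat cohomology, for $i=0,1$, compatible with twisting \cite{GA}. We use the following results of Kneser, Kottwitz and Borovoi \cite[\S5]{Bo}, in which $\pi_1(G)$ is the algebraic fundamental group.
\begin{enumerate}
\item[(a)] For finite $v$, the map $G(K_v)\to H^0(K_v,\Ab)$ is surjective. Moreover $H^1(K_v,G)\simeq H^1(K_v,\Ab)$, and this is the torsion subgroup of the local Galois coinvariants of $\pi_1(G)$.
\item[(b)] For $v|\infty$, the map $H^1(K_v,G)\to H^1(K_v,\Ab)$ is surjective. The classes in $H^1(K,G)$ above $a\in H^1(K,\Ab)$ correspond bijectively to the families of lifts of $(a_v)_{v|\infty}$.
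\item[(c)] If $A(G)$ is the torsion subgroup of the global coinvariants of $\pi_1(G)$, then there is an exact sequence
\[ 0\to\Sha(G)\to H^1(K,\Ab)\to\bigoplus_vH^1(K_v,\Ab)\to A(G). \]
\end{enumerate}
Let $H_S\subset H^1(K,\Ab)$ be the finite group of classes that are trivial at every $v\notin S$. Let $C$ be the kernel of $H^1(U,\Ab)\to H^1(K,\Ab)$. We write $\A$ for the adeles and $\A^S$ for the adeles away from $S$.

\begin{lemma}\label{classes}
A class $\xi\in H^1(K,G)$ comes from a torsor over $U$ if and only if $\ab(\xi)\in H_S$. The torsors with generic class $\xi$ then form a groupoid $G^\xi(K)\backslash G^\xi(\A^S)/\mathcal{K}$, where $\mathcal{K}$ is a product of hyperspecial subgroups. On this groupoid, $\ab$ is given up to translation by a surjective homomorphism $G^\xi(\A^S)\to C$ that kills $G^\xi(K)$ and $\mathcal{K}$. The group $H^1(U,\Ab)$ is an extension of $H_S$ by $C$, and $H^1(U,\G)$ surjects onto it.
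\end{lemma}
\begin{proof}
For $v\notin S$, Lang's theorem gives $H^1(O_v,\G)=1$. It also gives $H^1(O_v,\Ab)=0$, because over $O_v$ the complex $\Ab$ is equivalent to a two-term complex of tori. The first two assertions follow from (a) by gluing trivial torsors over the rings $O_v$ to a torsor over an open subset of $U$. In the same way, $C$ is generated by the classes glued from elements of $H^0(K_v,\Ab)$ with $v\notin S$. The map $\ab$ is compatible with gluing, so (a) gives the third assertion. Finally $H^1(U,\Ab)$ maps into $H_S$, and every element of $H_S$ has the form $\ab(\xi)$ by (b).
\end{proof}

\begin{thm}\label{arithmetic}
We have $\sum_E\chi(\Aut E)=L_S(M)$. If this number is non-zero, then all fibres of $H^1(U,\G)\to H^1(U,\Ab)$ contribute equally to the sum.
\end{thm}
\begin{proof}
Up to finite index and finite kernels, $\Aut(E)$ is the product of an $S$-arithmetic subgroup of a semisimple group and the $S$-units of the connected centre. If $L_S(V_1,0)=0$, the second factor is infinite and $\chi(\Aut E)=0$. Otherwise the connected centre is anisotropic at all $v\in S$. By the theorems of Harder \cite{Ha} and Serre \cite{Se}, $\chi(\Aut E)$ is then the covolume of $\Aut(E)$ for the Euler--Poincar\'e measures at $S$. These measures are non-zero exactly under the condition of Lemma \ref{vanishing}. So we may assume $L_S(M)\neq0$ and $G\neq 1$.

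For $v\in S$, choose an anisotropic maximal torus $T_v$ and put
\[ c_v(G)=[H^1(K_v,T_v)]\big/[\ker(H^1(K_v,T_v)\to H^1(K_v,G))]. \]
For finite $v$ this equals $[H^1(K_v,G)]$. Let $\mu$ be the product of the Euler--Poincar\'e measures at $S$ and of the Haar measures outside $S$ that give volume $1$ to hyperspecial subgroups. Gross's theorem \cite[Theorem 9.9]{Gr}, applied to the inner form $G^\xi$, states that
\begin{equation}\label{gross}
\mu(G^\xi(K)\backslash G^\xi(\A))=\frac{L_S(M)\,\tau(G)}{\prod_{v\in S}c_v(G^\xi)}.
\end{equation}
Here $\tau(G)=[A(G)]/[\Sha(G)]$ is the Tamagawa number \cite{Ko}. By Lemma \ref{classes}, the left side is the sum of $\chi(\Aut E)$ over the torsors with generic class $\xi$. By the same lemma and translation invariance of $\mu$, this sum is spread evenly over one coset of $C$.

Let $v$ be real. The map $H^1(K_v,T_v)\to H^1(K_v,G)$ is surjective. By twisting, $1/c_v(G^\xi)$ is the proportion of $H^1(K_v,T_v)$ that lies over $\xi_v$. The composite map $H^1(K_v,T_v)\to H^1(K_v,\Ab)$ is a surjective homomorphism. Hence the sum of $1/c_v(G^\xi)$ over the classes $\xi_v$ above a given abelian class is $1/[H^1(K_v,\Ab)]$.

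Fix $a\in H_S$ and sum \eqref{gross} over the classes $\xi$ above $a$. By (a) and (b), the result is
\[ L_S(M)\,\tau(G)\prod_{v\in S}[H^1(K_v,\Ab)]^{-1}. \]
At a finite place of $S$ the local coinvariants of $\pi_1(G)$ are finite, so $H^1(K_v,\Ab)$ surjects onto $A(G)$. Thus (c) gives an exact sequence
\[ 0\to\Sha(G)\to H_S\to\bigoplus_{v\in S}H^1(K_v,\Ab)\to A(G)\to0. \]
Each $a\in H_S$ therefore contributes $L_S(M)/[H_S]$, and both assertions follow.
\end{proof}

\begin{cor}\label{definite}
If $G(K\otimes\mathbb{R})$ is compact, the torsors that are trivial at the real places contribute $2^{-n\ell}L_S(M)$ to $\sum_E\chi(\Aut E)$.
\end{cor}
\begin{proof}
We may assume $L_S(M)\neq0$. By (b), the relevant classes $\xi$ correspond to the kernel of $H_S\to\bigoplus_{v|\infty}H^1(K_v,\Ab)$. This map is surjective, since one finite place of $S$ already surjects onto $A(G)$. For these $\xi$ we have $c_v(G^\xi)=2^\ell$ at each real place. Now sum \eqref{gross}.
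\end{proof}

In weight one we can also treat leading terms. Suppose that the derived group is simply connected, so that $\Ab$ is equivalent to the torus $\mathcal{D}=\G/\G^{der}$. Let $R_{D,S}$ be its $S$-regulator, and let $\Psi^1$ be the map $H^1(U,\hat{D})\to\prod_{v\in S}H^1(K_v,\hat{D})$ for its character group. For a torsor $E$, consider the map $\Aut(E)\to\mathcal{D}(U)/\mathrm{torsion}$. Write $\Aut^1(E)$ for its kernel, and $R(E)$ for $R_{D,S}$ times the index of its image.

\begin{cor}\label{leading}
With this notation,
\[ \sum_E\chi(\Aut^1E)\,R(E)=\pm[\ker\Psi^1]\,L_S^*(V_1,0)\prod_{d\geq2}L_S(V_d,1-d). \]
\end{cor}
\begin{proof}
Put $\Delta=\mathcal{D}(U)$ and $w=[\Delta_{tor}]$. Let $N_E$ and $\Delta_E$ be the kernel and the image of $\Aut(E)\to\Delta$. By Lemma \ref{classes}, every $\mathcal{D}$-torsor lifts to $\G$. Its lifts form the groupoid of torsors under an inner form of $\G^{der}$. In this groupoid a given $E$ occurs $[\Delta/\Delta_E]$ times, with automorphism group $N_E$. By Theorem \ref{arithmetic}, the sum of $[\Delta/\Delta_E]\chi(N_E)$ over the $E$ above one $\mathcal{D}$-torsor is $\prod_{d\geq2}L_S(V_d,1-d)$. Moreover
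\[ \chi(\Aut^1E)\,R(E)=[\Delta/\Delta_E]\,\chi(N_E)\,R_{D,S}/w. \]
It remains to apply Tran's formula $[H^1(U,\mathcal{D})]R_{D,S}/w=\pm[\ker\Psi^1]L^*_S(V_1,0)$ \cite[Corollary 5.6]{Tr}.
\end{proof}

\subsection{Special Values of L-functions}
We recall the main conjecture in the form we need. Write the $p$-adic cyclotomic character as $\omega\kappa$, where $\omega$ is the Teichm\"uller character (of conductor $4$ if $p=2$). Let $F$ be totally real. Let $\gamma$ generate the Galois group $\Gamma$ of its cyclotomic $\Z_p$-extension, and put $u=\kappa(\gamma)$. Let $\psi$ be a totally even character of $F$ with values in $\mu_{p-1}$; thus $\psi=1$ if $p=2$. Let $\mathfrak{X}$ be the Galois group of the maximal abelian pro-$p$ extension of the cyclotomic $\Z_p$-extension of $F(\psi)$ that is unramified outside $p\infty$. Then $\mathfrak{X}^\psi$ is a torsion Iwasawa module with no non-zero finite submodule. Its characteristic series $f$ satisfies
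\begin{equation}\label{mc}
f(u^d-1)\ \sim\ h_d\cdot L_p(\psi,1-d)\qquad(d\geq2)
\end{equation}
up to $p$-adic units, where $h_d=u^d-1$ if $\psi=1$ and $h_d=1$ otherwise. For odd $p$ this is \cite[Theorems 1.3 and 1.4]{Wi}. For $p=2$ it is Kurihara's theorem, as stated in \cite[\S2.1, (10)]{Ch}.

The next proposition is a standard consequence; compare \cite{BN}. We include the proof to fix the powers of $2$.

\begin{prop}\label{lichtenbaum}
Let $T$ be even, with $T\otimes\Q\simeq V\otimes\Q_p(d)$ for a rational Artin representation $V$ and some $d\geq1$. If $L_S(V,1-d)\neq0$, then $T$ has finite cohomology and
\[ \chi(\Ub,T)=\big(2^{-n\dim V}L_S(V,1-d)\big)_{(p)}. \]
\end{prop}
\begin{proof}
By Lemma \ref{abelian}, it suffices to prove finiteness and
\begin{equation}\label{goal}
[H^2(U,T)]/[H^1(U,T)]=L_S(V,1-d)_{(p)}
\end{equation}
for one torsion free choice of $T$.

Let $d=1$. Take for $T$ the Tate module of a torus $\mathcal{T}$ over $U$ with cocharacter space $V$. By Theorem \ref{arithmetic}, $\mathcal{T}(U)$ is finite and $[H^1(U,\mathcal{T})]/[\mathcal{T}(U)]=L_S(V,0)$. This is the rank zero case of \cite{Tr}. The Kummer sequence gives $H^1(U,T)=\mathcal{T}(U)\otimes\Z_p$. By \eqref{rank}, $H^2(U,T)$ is then finite, so it equals $H^1(U,\mathcal{T})\otimes\Z_p$. This proves \eqref{goal}.

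Let $d\geq2$. Write $V$ as a rational combination of permutation representations of its image, and project to the part on which complex conjugation acts by $(-1)^d$. This expresses $V$ through representations induced from characters $\varepsilon$ of totally real fields $F$, with $\varepsilon^2=1$ and of parity $d$ at all real places. Every constituent of $V$ occurs in one of them, and none of their L-values at $1-d$ vanishes. By Shapiro's lemma we may therefore assume that $K=F$ and $V=\varepsilon$.

Put $\psi=\varepsilon\omega^d$, so that $T=\Z_p(\psi\kappa^d)$. If $p=2$ and $\psi\neq1$, then $\varepsilon\oplus\omega^d$ is induced from $\omega^d$ over the totally real field $F(\psi)$. So for $p=2$ we may assume $\psi=1$.

By the localization sequence, adding a prime to $S$ multiplies both sides of \eqref{goal} by the same factor. We may thus let $S$ consist of the places above $p\infty$ and those where $\psi$ ramifies. At the latter, if they are prime to $p$, the inertia group has no cohomology with coefficients in $D=T\otimes\Q_p/\Z_p$. Inflation and restriction now give
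\[ [H^0(U,D)]=(h_d)_{(p)},\qquad H^1(U,D)=\mathrm{Hom}_\Gamma(\mathfrak{X}^\psi,D). \]
The value $L_p(\psi,1-d)=L_S(\varepsilon,1-d)$ is non-zero. By \eqref{mc} and the absence of finite submodules, $H^1(U,D)$ is finite of order $f(u^d-1)_{(p)}$. By \eqref{rank}, $T\otimes\Q$ has no cohomology, so $H^{i+1}(U,T)=H^i(U,D)$. Now \eqref{goal} follows from \eqref{mc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first sentence is Theorem \ref{arithmetic}. Write $\pi_i$ for $\pi_i(B_p\G)$.

Suppose $L_S(M)=0$. Then some $H^1(U,\pi_{2d})$ is infinite. For a zero in weight $d=1$ this comes from the $S$-units of the connected centre. For a zero in weight $d\geq2$ it follows from \eqref{rank}. Let $m$ be the least index for which $\pi_m$ has an infinite cohomology group; this group lies in degree at most $2$. By \eqref{tower}, $\Gamma_{m-1}$ is $\pi$-finite, while the fibre of $\Gamma_m\to\Gamma_{m-1}$ over the trivial torsor is not. So $\Gamma_m$ is not $\pi$-finite. In this case the identities in (3) are understood as $0=0$, with the convention that $0_{(p)}=0$ and that such a space has cardinality $0$.

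Suppose $L_S(M)\neq0$. By Lemma \ref{vanishing} and Propositions \ref{properties} and \ref{lichtenbaum}, the torsion free quotient of each $\pi_i$ has finite cohomology. The same is then true of $\pi_i$, and \eqref{tower} gives (1). In the situations of (2) and (3) the space $B_p\G$ is critical. Theorem \ref{euler} and Proposition \ref{lichtenbaum} give, for large $m$,
\[ \#\Gamma_m(\Ub,B_p\G)=\prod_d\big(2^{-n\dim V_d}L_S(V_d,1-d)\big)_{(p)}=\big(2^{-n\ell}L_S(M)\big)_{(p)}. \]
Together with Corollary \ref{definite}, this proves (3) and the first assertion of (2).

It remains to compare components for odd $p$. The derived $p$-completion of $\Ab$ is $T[1]$, where $T=\pi_1(G)\otimes\Z_p(1)$. The resulting map $B\G\to B\Ab\to K(T,2)$ identifies $K(T,2)$ with $\tau_{\leq2}B_p\G$, because $BG^{sc}(\C)$ is $3$-connected. By Theorem \ref{euler}, the components are indexed by the finite $p$-group $P=H^2(U,T)$, and each has cardinality $L_S(M)_{(p)}/[P]$.

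The component of a torsor $E$ is the image of $\ab(E)$ under $H^1(U,\Ab)\to P$. The cokernel of this homomorphism is the Tate module of $H^2(U,\Ab)$. It is torsion free and finite, hence zero. By Theorem \ref{arithmetic}, the torsors in any one component contribute $L_S(M)/[P]$. This number is non-zero and has the required $p$-part.
\end{proof}

\subsection{The Mass Formula}\label{sec_mass}
Let $\G$ be as in Theorem \ref{main_2}. Let $\Sigma$ be the set of finite places $v\nmid p$ at which $\G$ is not reductive, and let $S$ consist of $\Sigma$ and the places above $p\infty$. For $v\in\Sigma$ we write $\G_v$ for the special fibre. We construct a specialization map
\[ \Gamma_m(k_v,B_p\G_v)\to\Gamma_m(K_v,B_p\G). \]

Let $i$ and $j$ be the inclusions of the closed and the generic point of $Spec(O_v)$. Let $F$ be an $m$-truncated, simply connected, $p$-finite sheaf over $K_v$. Smooth base change for $j$ holds for Eilenberg--MacLane sheaves, and hence for $F$. As $B\G$ is smooth over $O_v$, a map $BG\to F$ extends uniquely to $B\G\to j_*F$. Its restriction $B\G_v\to i^*j_*F$ has a $p$-finite and $m$-truncated target, so it factors through $\tau_{\leq m}B_p\G_v$. Since $\Gamma(k_v,i^*j_*F)=\Gamma(K_v,F)$, taking sections and passing to the limit over $F$ gives the map we want. We define
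\[ \Gamma_m(\Xb[1/p],B_p\G)=\Gamma_m(\Ub,B_p\G)\times_{\prod_{v\in\Sigma}\Gamma_m(K_v,B_p\G)}\prod_{v\in\Sigma}\Gamma_m(k_v,B_p\G_v). \]

\begin{proof}[Proof of Theorem \ref{main_2}]
Let $L(M)$ be the value with all finite Euler factors included. Since $V_1=0$, the factors $P_v$ with $v|p$ are $p$-adic units. Theorem \ref{main}(3) therefore gives
\[ \#\Gamma_m(\Ub,B_p\G)=\Big(2^{-n\ell}L(M)\prod_{v\in\Sigma}P_v\Big)_{(p)}. \]
By Proposition \ref{local} and Lemma \ref{card},
\begin{equation}\label{etale_mass}
\#\Gamma_m(\Xb[1/p],B_p\G)=\Big(2^{-n\ell}L(M)\prod_{v\in\Sigma}\frac{Q_v}{[\G(k_v)]}\Big)_{(p)}.
\end{equation}

By Lang's theorem and the Hasse principle, the torsors counted by the mass form the single genus $G(K)\backslash G(\A_f)/\prod_v\G(O_v)$. The mass formula, in the form of \cite{Gr} and \cite[\S2]{GHY}, reads
\[ \mass(\G)=2^{-n\ell}\,|L(M)|\prod_v\lambda_v,\qquad \lambda_v^{-1}=L_v(M^\vee(1))\cdot|\omega_v|(\G(O_v)). \]
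Here $\omega_v$ is Gross's invariant differential form of top degree.

Up to signs and powers of $[k_v]$, the first factor of $\lambda_v^{-1}$ is $Q_v^{-1}$, and the second is $[\G(k_v)]$ because $\G$ is smooth. So for $v\in\Sigma$, the number $\lambda_v$ has the same $p$-part as $Q_v/[\G(k_v)]$. If $\G$ is reductive at $v$, then $\lambda_v=1$. If $\G$ is parahoric at $v$, then $\lambda_v$ is a ratio of the prime-to-$[k_v]$ parts of the orders of two finite reductive groups \cite[Proposition 2.12]{GHY}. In particular it is a $p$-adic unit for $v|p$. Hence \eqref{etale_mass} is the $p$-part of the mass. The bound on $m$ depends only on the degrees of the Weyl groups involved, so one $m$ serves for all $p$.
\end{proof}

The theorem also gives a homotopical form of Siegel's formula for representation numbers.

\begin{cor}\label{siegel}
Let $\mathcal{H}\subset\G$ be a closed subgroup scheme. Assume that both groups satisfy the hypotheses of Theorem \ref{main_2} and are parahoric everywhere. For large $m$, let $Z_p$ be the homotopy fibre of
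\[ \Gamma_m(\Xb[1/p],B_p\mathcal{H})\to\Gamma_m(\Xb[1/p],B_p\G). \]
Then the average number of integral points on the homogeneous spaces $E/\mathcal{H}$ is
\[ \frac{1}{\mass(\G)}\sum_E\frac{[(E/\mathcal{H})(O_K)]}{[\Aut E]}=\prod_p\#Z_p. \]
\end{cor}
\begin{proof}
An $\mathcal{H}$-torsor is the same as a $\G$-torsor $E$ with a point of $E/\mathcal{H}$. For a compact real group, torsors correspond to conjugacy classes of elements of square $1$. So an $\mathcal{H}$-torsor is trivial at a real place exactly when $E$ is. The left side is therefore $\mass(\mathcal{H})/\mass(\G)$. The target of the map defining $Z_p$ is connected: its factors over $\Ub$ and over the $k_v$ are connected, and the spaces $\Gamma_m(K_v,B_p\G)$ are simply connected by \eqref{tower}. Now apply Theorem \ref{main_2} and Lemma \ref{card}.
\end{proof}

\subsection{Examples}
Let $K=\Q$ and $U=Spec(\Z[1/p])$.
\begin{enumerate}
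\item Let $\G$ be the automorphism group of a maximal order in the definite octonions. It has type $G_2$, with degrees $2$ and $6$. The groups $H^1(\Ub,\Z_p(2))$ and $H^1(\Ub,\Z_p(6))$ have orders $24_{(p)}$ and $504_{(p)}$, and the groups $H^2$ vanish. The product of the homotopy cardinalities is $1/(24\cdot504)=1/12096$. There is indeed one maximal order up to isomorphism, and it has $12096$ automorphisms.
\item Let $\G$ be the spin group of an even unimodular lattice of rank $24$ that has a root, and let $\mathcal{H}$ be the stabilizer of the root. Then $\G/\mathcal{H}$ is an affine quadric with the homotopy type of $S^{23}$, and its only rational homotopy sheaf is $\Q_p(12)$. The groups $H^1(\Ub,\Z_p(12))$ and $H^2(\Ub,\Z_p(12))$ have orders $65520_{(p)}$ and $691_{(p)}$. Thus $\prod_p\#Z_p=65520/691$, the average number of roots of a Niemeier lattice. In rank $8$ the same count gives the $240$ roots of $E_8$.
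\end{enumerate}

\section{Appendix: Homotopy Cardinality}
The invariant $\#Y$ of a $\pi$-finite space is that of Baez and Dolan \cite{BD}.

\begin{lemma}\label{card}
\begin{enumerate}
\item Let $Y\to B$ be a map to a $\pi$-finite space whose fibres are $\pi$-finite of cardinality $c$. Then $Y$ is $\pi$-finite and $\#Y=c\cdot\#B$.
\item Let $Y_1\to B\leftarrow Y_2$ be maps of $\pi$-finite spaces with $B$ connected. Then $\#(Y_1\times_BY_2)=\#Y_1\cdot\#Y_2/\#B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may assume that $B$ is connected, with fibre $F$. A component $Y_0$ of $Y$ corresponds to an orbit of $\pi_1B$ on $\pi_0F$. Let $F_0$ be a component in this orbit. The orbit has $e=[\pi_1B/\mathrm{im}\,\pi_1Y_0]$ elements, all equivalent to $F_0$. The exact homotopy sequence gives $\#Y_0=e\cdot\#F_0\cdot\#B$, and we sum over the orbits.

For (2), the fibres of $Y_1\times_BY_2\to Y_1$ are those of $Y_2\to B$. By (1) they have cardinality $\#Y_2/\#B$, and a second application of (1) concludes the proof.
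\end{proof}

\end{document}
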